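\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{stmaryrd}
\usepackage{hyperref}
\newcommand{\op}{\llbracket}
\newcommand{\cl}{\rrbracket}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline{\Omega}_{#1}\mathsf{#2}}}
\newcommand{\GL}{\mathrel{\mathcal{L}}}
\newcommand{\GR}{\mathrel{\mathcal{R}}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Reducibility and inversion]{Reducibility and inversion for
  pseudovarieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida and Kl\'\i ma proved that definability of a pseudovariety in
  an implicit signature does not imply reducibility for the equation
  $x=y$, by means of three theorems on commutative semigroups, groups,
  and completely regular semigroups. We obtain all three from one
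  pseudoidentity and a count of letters, which show that reducibility
  forces the signature to express group inversion. The restrictions
  they impose on the arity and the shape of the operations are not
  needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many decision problems about regular languages become, under
Eilenberg's correspondence \cite{Eilenberg}, membership problems for
pseudovarieties of finite semigroups. To treat such problems for
semidirect products, Almeida and Steinberg \cite{AS}, building on work
of Ash \cite{Ash}, introduced reducibility with respect to an implicit
signature. This property asks that equations with regular constraints
which can be solved modulo the pseudovariety can also be solved by
terms of the signature. Reducibility for the equation $x=y$ implies
that the pseudovariety is defined by identities in the signature
\cite[Proposition~4.2]{AS}.

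Almeida and Kl\'\i ma \cite{AK} showed that the converse fails. Their
main result consists of three non-reducibility theorems, for intervals
of pseudovarieties of commutative semigroups, of groups, and of
completely regular semigroups \cite[Theorems~4, 5, and~7]{AK}. Each
theorem has its own language, whose syntactic classes have to be
computed. The last two also require a case analysis of how an
operation of the signature may occur near the end of a pseudoword, and
so they are stated for binary operations that satisfy certain
combinatorial conditions.

The purpose of this note is to give a single short proof of the three
theorems, in which no syntactic class is computed and no occurrence of
an operation is located. We exhibit two regular languages whose
closures contain pseudowords that are equal both in commutative and in
completely regular semigroups. Counting letters shows that any such
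pair of pseudowords computes inverses in groups, which the signatures
in question are unable to do. The argument applies to arbitrary
operations. In particular, it yields the completely regular analog of
\cite[Corollary~6]{AK}, which was left open in that paper.

The counting idea is due to Almeida and Kl\'\i ma. Their proof for
commutative semigroups compares the letter counts of
$y(xy^2)^{\omega-1}$ and $(x^2y)^{\omega-1}x$, and finds that the
resulting linear system has only a negative solution. These two
pseudowords happen to be equal in groups as well, but they start with
different letters and so differ in completely regular semigroups. What
we add is a pair that serves for all three classes, and the
observation that counting then replaces all of the combinatorial
analysis.

\section{Preliminaries}
\label{sec:prelims}

We follow the terminology of \cite{AK}; for general background,
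see~\cite{Almeida}. The free profinite semigroup on a finite set $A$
is denoted \Om AS and its elements are called \emph{pseudowords}. Each
of them is the limit of a sequence of words from~$A^+$. Every mapping
from $A$ to a profinite semigroup $S$ extends uniquely to a continuous
homomorphism $\Om AS\to S$, finite semigroups being discrete. In this
way, a pseudoword $w$ defines an operation $w_S:S^A\to S$, and these
operations commute with continuous homomorphisms. The examples we need
are $x^{\omega+k}=\lim_{n\to\infty}x^{n!+k}$ ($k\in\mathbb Z$). A
class \pv V of finite semigroups \emph{satisfies} the pseudoidentity
$u=v$, written $\pv V\models u=v$, if $u_S=v_S$ for all $S\in\pv V$.

An \emph{implicit signature} $\tau$ is a set of pseudowords, over
arbitrary finite alphabets, that contains multiplication. The
\emph{$\tau$-words} are the pseudowords built from letters by finitely
many applications of operations from~$\tau$. Substituting $\tau$-words
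for the letters of a $\tau$-word gives again a $\tau$-word. We write
$\omega$ for the signature $\{xy,x^\omega\}$, $\kappa$ for
$\{xy,x^{\omega-1}\}$, and $\sigma\cup\{\omega\}$ for the result of
adding $xy$ and $x^\omega$ to a set $\sigma$ of pseudowords.

A pseudovariety \pv V is \emph{$\tau$-reducible} (for the equation
$x=y$) if, for every onto continuous homomorphism $\varphi:\Om AS\to
S$ with $A$ and $S$ finite, and all $u,v\in\Om AS$ such that $\pv
V\models u=v$, there are $\tau$-words $u',v'\in\Om AS$ such that
\begin{equation}
  \label{eq:reducible}
  \pv V\models u'=v',\qquad
  \varphi(u')=\varphi(u),\qquad
  \varphi(v')=\varphi(v).
\end{equation}

We denote by \pv G, \pv{Ab}, $\pv{Com}=\op xy=yx\cl$, and
$\pv{CR}=\op x^{\omega+1}=x\cl$ the pseudovarieties of all finite
groups, Abelian groups, commutative semigroups, and completely regular
semigroups. The join $\pv{Com}\vee\pv{CR}$ satisfies every
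pseudoidentity that holds in both \pv{Com} and~\pv{CR}. Recall that
Green's relation $\mathcal L$ is a right congruence and $\mathcal R$
is a left congruence. In a member of~\pv{CR}, the $\mathcal H$-class
of an element $s$ is a group with identity element~$s^\omega$, so that
$s\GL s^2$ and $s\GR s^2$.

\section{Group inversion}
\label{sec:inversion}

Let $X=\{x,y\}$ and put
\[
  z=xy,\qquad
  u=z(xz)^{\omega-1},\qquad
  v=z^2(xz^2)^{\omega-1}.
\]
In a group, $u$ and $v$ are two ways of writing $x^{-1}$. The choice
of $z$ ensures that they remain equal in completely regular
semigroups.

\begin{Lemma}
  \label{l:identity}
  The pseudoidentity $u=v$ holds in $\pv{Com}\vee\pv{CR}$.
\end{Lemma}

\begin{proof}
  In a finite commutative semigroup, both sides equal
  $x^{\omega-1}z^\omega$. Now let $x$ and $y$ be elements of a finite
  completely regular semigroup. From $x^2\GL x$ we get $xz\GL z$,
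  whence $xz^2\GL z^2\GL z\GL xz$. From $z^2\GR z$ we get $xz^2\GR
  xz$. Thus $xz$ and $xz^2$ lie in the same $\mathcal H$-class, and
  \[
    xu=(xz)^\omega=(xz^2)^\omega=xv.
  \]
  Since $x^\omega z=z$, multiplying on the left by $x^{\omega-1}$
  gives $u=v$.
\end{proof}

The relation $xz\GL z$ is also what underlies the verification of a
different pseudoidentity in the proof of \cite[Theorem~7]{AK}.

\begin{Thm}
  \label{t:inversion}
  Let $\tau$ be an implicit signature and let $\pv
  V\subseteq\pv{Com}\vee\pv{CR}$ be a $\tau$-reducible pseudovariety.
  Then there is a $\tau$-word $w$ in one variable such that
  $w_G(g)=g^{-1}$ for every group $G\in\pv V$ and every $g\in G$.
\end{Thm}

\begin{proof}
  The pseudowords $u$ and $v$ are limits of words from the regular
  languages
  \[
    K=z(xz)^*\qquad\text{and}\qquad L=z^2(xz^2)^*,
  \]
  respectively. Let $\varphi:\Om XS\to S$ be a continuous homomorphism
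  onto a finite semigroup whose restriction to $X^+$ recognizes both
  $K$ and~$L$. By Lemma~\ref{l:identity} and reducibility, there are
  $\tau$-words $u',v'$ satisfying~\eqref{eq:reducible}. Since
  $\varphi(u')=\varphi(u)\in\varphi(K)$, every sequence of words
  converging to $u'$ eventually lies in~$K$. Hence $u'\in\overline K$
  and, likewise, $v'\in\overline L$. We show that the $\tau$-word
  $w=u'(x,x)$ has the required property.

  Let $g$ be an element of a group from~\pv V. The subgroup it
  generates belongs to~\pv V, and we identify it with $C=\mathbb
  Z/n\mathbb Z$ so that $g=1$. Let $\psi:\Om XS\to C\times C$ be the
  continuous homomorphism that counts letters, that is,
  $\psi(x)=(1,0)$ and $\psi(y)=(0,1)$. As $C\times C\in\pv V$, we have
  $\psi(u')=\psi(v')$; call this element $(p,q)$. It belongs to both
  $\psi(K)$ and $\psi(L)$, so there are $i,j\in C$ such that
  \[
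    (p,q)=(1+2i,\,1+i)=(2+3j,\,2+2j).
  \]
  The first expression gives $p+1=2q$ and the second gives
  $2(p+1)=3q$. Therefore $q=0$ and $p=-1$. Applying to $\psi(u')$ the
  homomorphism $C\times C\to C$ that adds the coordinates, we obtain
  $w_C(1)=p+q=-1$.
\end{proof}

\section{Negative examples}
\label{sec:negative}

For a set $\sigma$ of pseudowords, let $\pv H_\sigma$ be the
pseudovariety of all finite groups in which every operation
from~$\sigma$ is constantly equal to~$1$. It has \emph{infinite
  exponent} if there is no positive integer $n$ such that $x^n=1$
holds in all of its members.

\begin{Thm}
  \label{t:main}
  Let $\sigma$ be any set of pseudowords such that $\pv H_\sigma$ has
  infinite exponent. If $\pv H_\sigma\cap\pv{Ab}\subseteq\pv
  V\subseteq\pv{Com}\vee\pv{CR}$, then the pseudovariety \pv V is not
  $\sigma\cup\{\omega\}$-reducible.
\end{Thm}

\begin{proof}
  Suppose it is, and let $w$ be the $\sigma\cup\{\omega\}$-word given
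  by Theorem~\ref{t:inversion}. Over $\pv H_\sigma$, the
  $\omega$-power and the operations from~$\sigma$ only take the
  value~$1$. By induction on the construction of~$w$, it follows that
  $\pv H_\sigma\models w=x^k$ for some integer $k\ge0$. Each element
  $g$ of a member of $\pv H_\sigma$ generates a group in $\pv
  H_\sigma\cap\pv{Ab}\subseteq\pv V$, so that $g^k=g^{-1}$. Thus $\pv
  H_\sigma\models x^{k+1}=1$, a contradiction.
\end{proof}

The three theorems of Almeida and Kl\'\i ma are particular cases of
Theorem~\ref{t:main}.
\begin{enumerate}
\item Theorem~4 of \cite{AK} denies $\omega$-reducibility throughout
  the interval $[\pv{Ab},\pv{Com}]$. It is obtained by taking
  $\sigma=\{x^\omega\}$, for which $\pv H_\sigma=\pv G$.
\item Theorem~5 of \cite{AK} denies $\sigma\cup\{\omega\}$-reducibility
  throughout the interval $[\pv H_\sigma\cap\pv{Ab},\pv H_\sigma]$,
  when $\pv H_\sigma$ has infinite exponent and $\sigma$ consists of
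  binary operations subject to conditions on their suffixes or
  subwords. It follows because $\pv H_\sigma\subseteq\pv{CR}$.
\item Theorem~7 of \cite{AK} does the same, under conditions on
  suffixes or repeated factors, for the interval $[\pv
  H_\sigma\cap\pv{Ab},\pv{CR}(\pv H_\sigma)]$, where $\pv{CR}(\pv
  H_\sigma)$ consists of the members of~\pv{CR} whose subgroups lie
  in~$\pv H_\sigma$. It follows because $\pv{CR}(\pv
  H_\sigma)\subseteq\pv{CR}$.
\end{enumerate}
In particular, \pv{Com}, \pv G, and \pv{CR} are defined by identities
between $\omega$-words without being $\omega$-reducible. Taking for
$\sigma$ a single arbitrary pseudoword such that $\pv H_\sigma$ has
infinite exponent, we recover \cite[Corollary~6]{AK}, together with
its analog for completely regular semigroups.

When all finite Abelian groups are present, the word $w$ of
Theorem~\ref{t:inversion} can be identified. This is not needed for
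the results above, but it shows which operation is missing from the
signature~$\omega$.

\begin{Cor}
  \label{c:kappa}
  If a pseudovariety in the interval $[\pv{Ab},\pv{Com}\vee\pv{CR}]$
  is $\tau$-reducible, then $x^{\omega-1}$ is a $\tau$-word.
\end{Cor}

\begin{proof}
  The $\tau$-word $w$ of Theorem~\ref{t:inversion} is not a word,
  since \pv{Ab} has infinite exponent. Hence $w=\lim x^{k_n}$ with
  $k_n\to\infty$. Given an element $s$ of a finite semigroup $S$, the
  element $g=s^{\omega+1}$ generates a cyclic group, and $s^k=g^k$ for
  all large~$k$. Therefore $w_S(s)=w_S(g)=g^{-1}=s^{\omega-1}$, which
  shows that $w=x^{\omega-1}$.
\end{proof}

The pseudovarieties \pv{Ab} and \pv{Com} are known to be
$\kappa$-reducible \cite{AD} (see also \cite[Section~4]{AK}), and so
is \pv G \cite{Ash,AS}. If $x^{\omega-1}$ is a $\tau$-word, then so is
every $\kappa$-word. Consequently, each of these three pseudovarieties
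is $\tau$-reducible for the equation $x=y$ if and only if
$x^{\omega-1}$ is a $\tau$-word.

\end{document}
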